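# A sharp termination criterion for congruence closure over divisible weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonchi, König and Küpper decide congruence closure over an integral l-monoid by rewriting. They prove termination for the tropical semiring and for certain lattices. We give a necessary and sufficient condition for termination over all divisible l-monoids, a class containing both cases: rewriting terminates in every dimension if and only if it terminates for single rules $a\mapsto1$ in dimension one. The proof extends the Ruitenburg–Mardaev finite convergence theorem beyond Heyting algebras. We also give polynomial bounds for $k$-potent weights, exact for Heyting algebras, and show that congruence closure can be undecidable without divisibility. Finally, we decide it over lexicographic tropical semirings, where rewriting diverges.

## 1. Introduction

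### The problem

A *weight algebra* is a commutative integral residuated lattice. This is a lattice $L$ with greatest element $1$, a commutative monoid structure with unit $1$, and an operation $\to$ satisfying $ab\le c\iff b\le a\to c$. Unless stated otherwise, $L$ has a least element $0$, so $(L,\vee,\cdot,0,1)$ is a semiring. The complete weight algebras are the integral l-monoids of [BKK].

Bisimulation up to congruence for weighted automata needs the following test. Given a finite $R\subseteq L^n\times L^n$, decide whether $(u,v)\in c(R)$. Here $c(R)$ is the least equivalence containing $R$ that is compatible with joins and scalar multiples.

A *rule* is a pair of vectors $l\mapsto r$. Put $l\to v=\bigwedge_h(l_h\to v_h)$. The rule rewrites $v$ to $v\vee r(l\to v)$, provided this differs from $v$. Each $(u,u')\in R$ gives the rules $u\mapsto u'$ and $u'\mapsto u$. (In [BKK] rules are written $l\mapsto l\vee r$, which gives the same steps.) A *round* applies all rules at once:
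$$F(v)=v\vee\bigvee_{l\mapsto r}r\,(l\to v).$$

### Previous results

- Bonchi, König and Küpper [BKK] show that comparing normal forms decides $c(R)$ whenever rewriting terminates. They prove termination for the tropical semiring, for its isomorphic copy $([0,1],\max,\cdot)$, and for distributive lattices under a finiteness condition.
- Vychodil [V] proves that the corresponding problem for graded attribute implications is decidable for rational data in the Łukasiewicz and product algebras.
- Ruitenburg [Ru] and Mardaev [M] prove finite convergence of positive iterations in Heyting algebras. This already implies that the finiteness condition of [BKK] is unnecessary. Ghilardi, Gouveia and Santocanale [GGS] give explicit bounds for iterating a formula in one variable.
- For polynomial systems over semirings, without meets or residuals, Abo Khamis et al. [ANPSW] give a one-variable convergence criterion.
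- Implication between linear inequalities over the tropical semifield is equivalent to mean-payoff games [AGK].

I know of no earlier necessary and sufficient criterion for this rewriting, and of no theorem covering both the tropical and the Heyting case.

### New results

We call $L$

- *divisible* if $a(a\to b)=a\wedge b$ for all $a,b$;
- *saturated* if, for all $a,b$, the increasing sequence $(a^t\to b)_t$ is eventually constant;
- *$k$-potent* if $a^{k+1}=a^k$ for all $a$.

The tropical semiring, Heyting algebras, MV-algebras and continuous t-norms are divisible. Saturation says exactly that each single rule $a\mapsto1$ terminates in dimension one.

A *polynomial* is a term built from variables and constants of $L$ using $\wedge,\vee,\cdot,\to$. Variables are *positive*, and constants are both positive and *negative*. Each polarity is preserved by $\wedge,\vee,\cdot$. If $q$ and $q'$ have opposite polarities, then $q\to q'$ has the polarity of $q'$. Positive polynomials are monotone and negative ones are antitone.

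A *positive system* is a map $F:L^n\to L^n$ given by positive polynomials. An *increasing orbit* is a sequence with $x^0\le x^1$ and $x^{t+1}=F(x^t)$.

**Theorem A.** For a divisible weight algebra $L$, the following are equivalent.

1. $L$ is saturated.
2. For every $n$ and every finite set of rules, every rewriting sequence in $L^n$ is finite.
3. For every $n$ and every finite $R$, every class of $c(R)$ has a greatest element.
4. Every increasing orbit of every positive system over $L$ is eventually constant.

If these conditions hold and the operations and equality of $L$ are computable, then membership in $c(R)$ is decidable.

No completeness, total order or fairness is assumed. The conditions hold for **every complete divisible chain**, hence for every continuous t-norm, and for every $k$-potent divisible algebra (Corollary 5). Both termination theorems of [BKK] are special cases.

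Following [GGS], call a positive system *strongly positive* if the left argument of every $\to$ is a constant, called a *head*. The round map is strongly positive, and its heads are the entries of the left-hand sides.

**Theorem B.** Let $L$ be divisible and $k$-potent. Consider a strongly positive system in $n$ variables with at most $s$ distinct heads other than $0$ and $1$. Every increasing orbit is constant from time $n((k+1)s+1)$. For Heyting algebras ($k=1$), it is constant from time $n(s+1)$.

Conversely, for all $k,n\ge1$ and $s\ge0$, some rewriting system with these parameters needs $n(ks+1)$ rounds.

So the bound is exact for Heyting algebras and within a factor $1+1/k$ in general. It does not depend on the size of $L$.

**Theorem C.** Divisibility cannot be dropped. There is a complete, totally ordered, 2-potent (hence saturated) weight algebra with computable operations, and a single pair $R\subseteq L\times L$, for which membership in $c(R)$ is undecidable.

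Let $\mathbb T_d=\{a\in\mathbb Z^d:a\ge_{\rm lex}0\}\cup\{\infty\}$, with lexicographic minimum as join and addition as product. It is divisible. For $d\ge2$ it is not saturated: take $a=(0,\dots,0,1)$ and $b=(1,0,\dots,0)$.

**Theorem D.** Congruence membership over $\mathbb T_d$, with $d$ part of the input and numbers in binary, is polynomial-time Turing equivalent to solving mean-payoff games.

The case $d=1$, where rewriting can take exponentially many steps, is a variant of [AGK]. The new case is $d\ge2$, where rewriting diverges. Recent preprints announce quasipolynomial [O, SF] and strongly polynomial [P] algorithms for these games. Theorem D would then give quasipolynomial or polynomial time, respectively. I have not checked those preprints, and no proof here uses them.

Section 8 also extends decidability of the threshold problem, the main application in [BKK], to all computable algebras satisfying Theorem A.

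## 2. Preliminaries

We use standard facts on residuated lattices [GJKO]. A *filter* is a nonempty up-set closed under products. The filter generated by $e$ is
$$\langle e\rangle=\{b:b\ge e^k\text{ for some }k\}.$$
A filter $\Phi$ defines a congruence of the whole algebra $L$, in which $a\equiv b$ iff $a\to b$ and $b\to a$ lie in $\Phi$. Filters of $L/\Phi$ correspond to filters containing $\Phi$. Divisibility, saturation and $k$-potency pass to quotients.

A divisible algebra is a distributive lattice, since
$$a\wedge(b\vee c)=(b\vee c)\big((b\vee c)\to a\big)\le b(b\to a)\vee c(c\to a)=(a\wedge b)\vee(a\wedge c).$$

Define two algebras of real costs, $A_\infty=[0,\infty)$ and $A_1=[0,1]$. In both, $\vee=\min$, $\wedge=\max$ and $a\to b=\max(0,b-a)$. The product is $a+b$ in $A_\infty$ and $\min(1,a+b)$ in $A_1$. We use the known classification of simple hoops.

**Fact 1.** Let $W$ be a divisible weight algebra, possibly without a least element. Suppose that for all $e\ne1$ and all $b$ there is $k$ with $e^k\le b$. Then $W$ embeds in $A_\infty$ or $A_1$, preserving $\wedge,\vee,\cdot,\to$.

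Indeed, a simple hoop is a totally ordered Wajsberg hoop, hence an MV-chain or the negative cone of an ordered abelian group [BF]. Simple MV-algebras embed in $A_1$ [CDM, Theorem 3.5.1], and Hölder's theorem handles the other case.

The next lemma is essentially in [BKK]. We prove it because we do not assume completeness. Write $u\preceq v$ if $u\le F^t(v)$ for some $t$, where $F$ is the round map.

**Lemma 2.** For the rules of $R$, we have $(u,v)\in c(R)$ iff $u\preceq v$ and $v\preceq u$.

*Proof.* Call a preorder a *precongruence* if it contains $\le$ and is compatible with joins and scalar multiples. The map $F$ is monotone and inflationary, and $F(v)a\le F(va)$. Hence $\preceq$ is a precongruence, and $r\preceq l$ for every rule. It is the least such precongruence: any other relates $r(l\to v)$ to $l(l\to v)\le v$, and therefore relates $F(v)$ to $v$.

The symmetric part of $\preceq$ is a congruence containing $R$, so it contains $c(R)$. Conversely, $\{(u,v):(u\vee v,v)\in c(R)\}$ is a precongruence containing $R$ and $R^{-1}$. It therefore contains $\preceq$, and its symmetric part is $c(R)$. ∎

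## 3. Two lemmas

The first lemma is a variant of the Blok–Ferreirim decomposition of subdirectly irreducible hoops [BF]. Saturation lets us weaken the irreducibility hypothesis.

**Lemma 3.** Let $L$ be nontrivial, divisible and saturated. Suppose $e\vee f\ne1$ whenever $e,f\ne1$. Let $W=\bigcap_{e\ne1}\langle e\rangle$. Call the elements of $W$ *high* and all other elements *low*.

(a) $W$ is a filter, is closed under $\wedge,\vee,\cdot,\to$, and embeds in $A_\infty$ or $A_1$.

(b) Let $a$ be a join of finitely many low elements. There is $e\ne1$ such that $gz=z$ for all $g\in\langle e\rangle$ and $z\le a$. Elements below $a$ that are congruent modulo $\langle e\rangle$ are equal.

(c) If $a$ is low and $b$ is high, then $ba=a$, $a\le b$ and $b\to a=a$.

*Proof.* (a) An intersection of filters is a filter, and filters are closed under the four operations. Fact 1 applies by the definition of $W$.

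(b) First let $a$ be low. Choose $f\ne1$ with $a\notin\langle f\rangle$, and let $b$ be the eventual value of $f^t\to a$. Then $a\le b\ne1$ and $f\to b=b$. Put $e=f\vee b\ne1$. Since $e\to b=b$,
$$eb=e(e\to b)=e\wedge b=b.$$
As $a=b(b\to a)$, we get $ea=a$.

For $a=\bigvee a_i$, take the join $e$ of the elements $e_i$ obtained in this way. Then $e\ne1$ and $ea=a$.

If $z\le a$, then $z=a(a\to z)$, so $ez=z$. Hence $gz=z$ for all $g\in\langle e\rangle$. If $z,z'\le a$ are congruent modulo $\langle e\rangle$, then $z=z(z\to z')\le z'$, and symmetrically $z'\le z$.

(c) By (b), $a=ba\le b$. The element $b\to a$ is low, because $b(b\to a)\le a$ and $W$ is a filter. Hence $a\le b\to a=b(b\to a)\le a$. ∎

**Lemma 4.** Every increasing orbit of a positive system over $A_\infty$ or $A_1$ is eventually constant.

*Proof.* Numerically, the orbit decreases to a limit $x^*$, which is a fixed point by continuity. For a subterm $p$ of the system, put $\varepsilon_p^t=|p(x^t)-p(x^*)|$. The difference inside the absolute value is nonnegative for positive $p$ and nonpositive for negative $p$.

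A compound subterm with arguments $q,q'$ is a minimum or maximum of expressions among $q$, $q'$, $q+q'$, $q'-q$, $0$, $1$. For large $t$, an expression that attains this extremum at $x^t$ also attains it at $x^*$. The arguments of a sum have the same polarity, and those of a difference have opposite polarities. So there is $t_0$ such that, for all $t\ge t_0$,
$$\varepsilon_p^t\in\{0,\ \varepsilon_q^t,\ \varepsilon_{q'}^t,\ \varepsilon_q^t+\varepsilon_{q'}^t\}.$$

Thus each entry of $x^{t+1}-x^*$ is a nonnegative integer combination of the entries of $x^t-x^*$. From time $t_0$ on, the least nonzero entry cannot decrease. Since all entries tend to zero, they eventually vanish. ∎

## 4. Proof of Theorem A

### (1) ⇒ (4)

Suppose that an increasing orbit $(x^t)$ of a positive system $F$ is never constant. Then
$$d_t=\bigwedge_j\,(x_j^{t+1}\to x_j^t)\ne1\qquad\text{for all }t.$$
A filter contains $d_t$ exactly when the orbit is constant from time $t$ modulo that filter. For a polynomial $p$, write $p^t$ for $p(x^t)$.

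**Step 1: a minimal counterexample.** By Zorn's lemma, there is a filter maximal among those containing no $d_t$. Replace $L$ by the quotient. The orbit is still never constant, but now:

(∗) For each $e\ne1$, the orbit is eventually constant modulo $\langle e\rangle$.

If $e,f\ne1$, then (∗) gives $k,t$ with $e^k,f^k\le d_t$. So $(e\vee f)^{2k}\le e^k\vee f^k\le d_t$, and $e\vee f\ne1$. Lemma 3 therefore applies.

**Step 2: bounded sequences stabilise.** By (∗) and Lemma 3(b):

(∗∗) If $p$ is any polynomial and $p^t$ eventually stays below a fixed finite join of low elements, then $p^t$ is eventually constant.

In particular, suppose that a negative polynomial $q$ takes a low value on the orbit. Since $q^t$ decreases, it is eventually a low constant $a$. For any polynomial $q'$ we have $a\to q'=a\to(a\wedge q')$. Applying (∗∗) to $a\wedge q'$ shows that $q\to q'$ is eventually constant on the orbit.

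Now consider the variables and the finitely many subterms of $F$. Each gives an increasing or a decreasing sequence, and $W$ is an up-set. After discarding an initial segment of the orbit, we may assume that:

- each subterm is always high or always low;
- each eventually constant subterm is constant on the whole orbit.

Note that $x_j$ is high iff $F_j$ is high.

**Step 3: the high variables stabilise.** We claim that each high subterm $p$ agrees on the orbit with a polynomial of the same polarity that uses only high variables and high constants.

We use structural induction. The claim is immediate for variables, for constants, and for operations with two high arguments. A high meet or product has two high arguments. By Lemma 3(c), the remaining cases are as follows.

- A join of a high and a low term equals the high term.
- A high join of two low terms lies below every element of $W$. It is therefore constantly the least element of $W$.
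- If $p=q\to q'$ with $q$ low, then $q^t=q^tp^t\le q'(x^t)$. So $p^t=1$ for all $t$.
- If $p=q\to q'$ with $q$ high and $q'$ low, then $p$ agrees with $q'$ and is low. This case does not occur.

This proves the claim. Hence the high variables form an increasing orbit of a positive system over $W$. By Lemmas 3(a) and 4, they are eventually constant.

**Step 4: the low variables stabilise.** If there are low variables, let $a$ be the join of the time-zero values of all low variables and subterms. We show that $p^t\le a$ for every low positive subterm or variable $p$. The induction is on $t$, and then on $p$.

- If $p$ is constant on the orbit, or if $t=0$, use the definition of $a$.
- If $p=x_j$ and $t>0$, then $p^t=F_j(x^{t-1})\le a$.
- A low join has two low arguments, and both are below $a$.
- A low meet or product has a low argument, because $W$ is a filter. It lies below that argument.
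- Let $p=q\to q'$, so $q$ is negative. If $q$ is low, then $p$ is constant by Step 2. If $q$ is high, note that $q'\le p$ is low, so $p$ agrees with $q'$ by Lemma 3(c).

By (∗∗), the low variables are eventually constant. Together with Step 3, this contradicts Step 1.

### The remaining implications

**(4) ⇒ (2).** Suppose there is an infinite rewriting sequence. After discarding a prefix, every rule it uses is used infinitely often. Let $v$ be its first vector and $G$ the round map of these rules. By (4), some $g=G^t(v)$ is a fixed point of $G$. By monotonicity, the whole sequence lies below $g$.

Cut the sequence into finite blocks, each using all these rules. After $t$ blocks the current vector is at least $G^t(v)=g$. No further strict increase is possible, a contradiction.

**(2) ⇒ (3).** Let $g$ be a normal form of $v$. Then $F(g)=g$, and $g$ is congruent to $v$ by Lemma 2. By the same lemma, every $u$ in this class satisfies $u\le F^t(g)=g$ for some $t$. So the normal form is the greatest element of the class, and comparing normal forms decides $c(R)$.

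**(3) ⇒ (1).** For $n=1$ and $R=\{(a,1)\}$, the round map is $F(x)=a\to x$. Let $g$ be the greatest element of the class of $b$. By Lemma 2, $a^t\to b\le g$ for all $t$, and $g\le a^t\to b$ for some $t$. ∎

**Corollary 5.** The conditions of Theorem A hold for every $k$-potent divisible algebra and every complete divisible chain.

*Proof.* A $k$-potent algebra is clearly saturated. Let $a,b$ lie in a complete divisible chain. If some $a^t\le b$, or if the powers of $a$ stabilise, we are done.

Otherwise put $e=\bigwedge_ta^t\ge b$. If $a\to e>e$, then $a\to e\ge a^t$ for some $t$. This gives $a^{t+1}\le e$, so the powers would stabilise. Hence $a\to e=e$, and $ae=a\wedge e=e$.

Now $z=a\to b\le a\to e=e$, so $z=e(e\to z)$. Therefore $z=az\le b$. Thus $a\to b=b$. ∎

Completeness alone is not enough. In the countable power of the tropical semiring, $a=(1,1,1,\dots)$ and $b=(1,2,3,\dots)$ violate saturation.

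## 5. Proof of Theorem B

Replace $0\to q$ by $1$, and $1\to q$ by $q$. We prove the bound $T_s=n((k+1)s+1)$ by induction on $s$, simultaneously for all $k$-potent divisible algebras.

**The case $s=0$.** We use the standard pruning of derivation trees. By distributivity, each $F_j$ is a finite join of terms built with $\wedge$ and $\cdot$ only.

A *$j$-tree* has a root labelled $j$. The root is either a leaf of value $x_j^0$, or carries one of these terms of $F_j$, with an $h$-tree attached for each occurrence of $x_h$. In the second case its value is obtained by evaluating the term. By distributivity, $x_j^t$ is the join of the values of the $j$-trees with at most $t$ term nodes on each branch.

The value of a tree is below the value of each of its subtrees. If a label repeats on a branch, replacing the upper subtree by the lower one makes the tree smaller without decreasing its value. So trees without repetitions suffice, and $x^t\le x^n$ for all $t$.

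**The induction step.** Put $T'=T_{s-1}+kn$. We claim that every subterm $p=a\to q$ is constant on the orbit from time $T'$.

Suppose not. Then $d=p(x^{t+1})\to p(x^t)\ne1$ for some $t\ge T'$. Pass to the quotient by a filter maximal among those omitting $d$. There $d\ne1$ lies in every nontrivial filter. As in Step 1, Lemma 3 applies, and $d\in W$. We make two observations.

- *$W$ has at most $k+1$ elements.* If $W$ is nontrivial, $k$-potency rules out $A_\infty$ and forces every nonzero cost in $W\subseteq A_1$ to be at least $1/k$. Positive differences of elements of $W$ also lie in $W$.
- *Each low element is alone in its class modulo $W$.* If $z$ is low and $z'\equiv z$, then $z'$ is low. Lemma 3(c) gives $z=z(z\to z')\le z'$, and symmetrically $z'\le z$.

The values $p(x^t)$ and $p(x^{t+1})$ are distinct and congruent modulo $W$, so both are high. If $a$ were low, then $a=a\,p(x^t)\le q(x^t)$, and both values would be $1$. Hence $a\in W$.

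In $L/W$ the head $a$ becomes $1$. By induction, the orbit is constant modulo $W$ from time $T_{s-1}$. After that time, low coordinates do not change, and each high coordinate increases at most $k$ times. So the orbit is constant from time $T'$, contradicting $d\ne1$. This proves the claim.

Return to the original algebra. From time $T'$ on, each outermost implication can be replaced by its constant value. The case $s=0$ shows that the orbit is constant from time $T'+n=T_s$.

**Heyting algebras.** Here $\langle a\rangle=\{b:b\ge a\}$. If $z\equiv z'$ modulo $\langle a\rangle$, then $a\wedge z=a\wedge z'$, so $a\to z=a\to z'$. Applying the induction hypothesis in $L/\langle a\rangle$ thus proves the claim without the extra $kn$ rounds. The recurrence becomes $T_s=T_{s-1}+n$, which gives $n(s+1)$.

**The lower bound.** Take the chain
$$0<b_1^k<\dots<b_1<b_2^k<\dots<b_2<\dots<b_s^k<\dots<b_s<1.$$
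The powers of $b_h$ form block $h$, and $b_0=0$ forms block $0$. Within a block, products add exponents, truncated at $k$. Across blocks, the product is the minimum. This is an ordinal sum of finite MV-chains, so it is divisible and $k$-potent.

Put $c_h=b_h^k$ for $1\le h\le s$, put $c_{s+1}=1$, and define
$$\sigma(z)=z\vee\bigvee_{h=0}^{s}c_{h+1}(b_h\to z).$$
Let $z<1$ lie in block $g$. The terms with $h<g$ are at most $c_{h+1}\le z$, and those with $h>g$ equal $z$. The term with $h=g$ is $c_{g+1}$ if $z=b_g$, and is $b_g^{i-1}$ if $z=b_g^i<b_g$. So $\sigma(z)$ is the successor of $z$.

With unit vectors $\mathbf e_j$, take the rules
$$b_h\mathbf e_n\mapsto c_{h+1}\mathbf e_1\quad(0\le h\le s),\qquad \mathbf e_{j-1}\mapsto\mathbf e_j\quad(2\le j\le n).$$
Start from the zero vector. After $in+j$ rounds, where $0\le j<n$, the first $j$ coordinates equal $\sigma^{i+1}(0)$ and the others equal $\sigma^i(0)$. The chain has $ks+2$ elements, so exactly $n(ks+1)$ rounds are needed. ∎

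## 6. Proof of Theorem C

Fix an effective enumeration of Turing machines. Define $\varphi$ on the ordinals $\alpha\le\omega^2$ as follows. It fixes $0$ and all limit ordinals. For $t\ge1$,
$$\varphi(\omega e+t)=\begin{cases}\omega(e+1)&\text{if machine $e$ halts within $t$ steps},\\ \omega e+t+1&\text{otherwise.}\end{cases}$$
This map is computable, monotone, inflationary and continuous at limits.

Let $L$ be the chain
$$0<(y_\alpha)_{\alpha\le\omega^2}<(z_\alpha)_{\alpha\le\omega^2}<f<l<r<1,$$
where both families increase with $\alpha$. It is well ordered and has a top, so it is complete. Define a commutative product with unit $1$ by:

- the product of any two elements of $\{f,l,r\}$ is $f$;
- $lz_\alpha=y_\alpha$ and $rz_\alpha=y_{\varphi(\alpha)}$;
- all other products of elements different from $1$ are $0$.

Take three factors different from $1$. Under either bracketing, their product is $f$ if all lie in $\{f,l,r\}$, and is $0$ otherwise. So the product is associative, and $a^3=a^2$. It is monotone because $\varphi$ is monotone and inflationary. It preserves arbitrary joins because $\varphi$ is continuous. Hence $L$ is a complete weight algebra.

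Residuals are computable. Apart from the two families $l\to y_\alpha$ and $r\to y_\alpha$, they are given by a finite case distinction. We have $l\to y_\alpha=z_\alpha$. Also $r\to y_\alpha=z_\beta$, where $\beta$ is greatest with $\varphi(\beta)\le\alpha$. For $\alpha=\omega e+t$, this $\beta$ lies in the finite interval $[\omega e,\alpha]$. For $\alpha=\omega^2$, it is $\omega^2$.

For $R=\{(l,r)\}$, the round map satisfies $F(y_\alpha)=y_{\varphi(\alpha)}$. By Lemma 2,
$$(y_{\omega e+1},\,y_{\omega(e+1)})\in c(R)\iff\text{machine $e$ halts}.\qquad∎$$

## 7. Proof of Theorem D

In this section, $\le$, $\min$ and $\max$ refer to the numerical or lexicographic order, which is the reverse of the lattice order.

A *max-system* is a finite set of inequalities $z_j\le\max_{h\in K}(z_h+c_h)$ with integer constants. Each of the following problems is polynomial-time equivalent to solving mean-payoff games [AGG, BNR]:

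- deciding whether a max-system has a solution over $\mathbb Z$;
- deciding whether it has a solution over $\mathbb Z\cup\{-\infty\}$ in which a specified variable is finite.

By Lemma 2, congruence membership reduces to deciding $\preceq$. Conversely, for any finite set of rules, $u\preceq v$ holds iff $u\vee v$ and $v$ are congruent modulo the pairs $(l,l\vee r)$, since these pairs give the same round map. So it suffices to treat $\preceq$.

### Reduction to games

Let $x^t=F^t(v)$. The set of finite coordinates of $F(x)$ contains that of $x$ and depends only on it. It is therefore stable after $n$ rounds. Replace $v$ by $x^n$. Delete the coordinates that remain infinite, where $u$ must also be infinite. Delete the rules whose left-hand side is finite at such a coordinate, since they never contribute.

Now $F(x)_j$ is the minimum of $x_j$ and the expressions
$$E(x)=\max\Big(r_j,\ \max_{h:\,l_h<\infty}(x_h+r_j-l_h)\Big),$$
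one for each rule with $r_j<\infty$.

Let $C_d$ consist of the tuples in $(\mathbb Z\cup\{-\infty\})^d$ in which every digit after a $-\infty$ is $-\infty$. Order it lexicographically. A nonincreasing sequence in $\mathbb Z^d$ has an infimum in $C_d$. To obtain it, keep the longest eventually constant prefix of digits. The next digit, if any, tends to $-\infty$, and we fill the remaining places with $-\infty$.

This infimum is at most a given element of $\mathbb Z^d$ iff some member of the sequence is. Thus, with $x^*=\inf_tx^t$, we have $u\preceq v$ iff $x^*_j\le u_j$ for all $j$.

Such infima commute with translations and finite maxima. So $x^*$ satisfies all the inequalities
$$y_j\le v_j,\qquad y_j\le E(y).\tag{1}$$
By induction, every solution of (1) in $C_d^n$ lies below every $x^t$. Hence $x^*$ is the greatest solution. Truncation to the first $q$ digits commutes with the iteration and with these infima. So the truncation of $x^*$ is the greatest solution of the truncated system.

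We compute $x^*$ one digit at a time. Suppose the first $q-1$ digits of all coordinates are known. If the prefix of coordinate $j$ contains $-\infty$, its next digit is $-\infty$. Otherwise introduce an unknown $z_j\in\mathbb Z\cup\{-\infty\}$ for that digit.

The known prefixes satisfy each inequality of (1) truncated to $q-1$ digits. If they satisfy it strictly, or if its left prefix contains $-\infty$, its $q$-digit version holds automatically. Otherwise, it bounds $z_j$ by the maximum of the $q$-th digits of those terms whose prefix equals that of $y_j$.

Writing constants as $z_0+c$ with $z_0=0$, we obtain a max-system. The digits we seek form its greatest solution $z^*$ with $z_0=0$. Let $B\ge1$ bound the absolute values of its constants.

Every finite $z_j^*$ lies in $[-nB,nB]$. Otherwise the sorted finite values, including $z_0$, have a gap longer than $B$. Add $1$ to all finite values on the side of the gap not containing $z_0$. For an inequality whose left side was raised, consider a term that witnessed it. Either that term was raised too, or its variable lies above the gap and the inequality had slack at least $1$. We obtain a larger solution, a contradiction.

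Solutions of max-systems are invariant under translation. So $z_j^*\ge b$ iff the system with $z_0$ as a variable and the extra inequality $z_0\le z_j-b$ has a solution with $z_0$ finite. Binary search therefore computes $x^*$ with polynomially many game queries.

### Reduction from games

Take a max-system with $n$ variables and constants of absolute value at most $B\ge1$. For each inequality $z_j\le\max_{h\in K}(z_h+c_h)$, form a rule over $\mathbb T_1$ with $r_j=B$ and $l_h=B-c_h$ for $h\in K$. All other entries are $\infty$. The corresponding expression is
$$E(y)=\max\big(B,\max_{h\in K}(y_h+c_h)\big).$$
Let every entry of $v$ be $(n+1)B$.

If all $x_j^*>B$, then $x^*$ solves the max-system. Conversely, suppose it has an integer solution. Shrinking each gap longer than $B$ between consecutive values to length $B$ preserves all inequalities. After a translation, the values lie in $[2B,(n+1)B]$ and satisfy (1). Hence all $x_j^*>B$.

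Finally, each condition $x_j^*\le B$ is a single $\preceq$ query. ∎

## 8. The threshold problem

The threshold problem is solved in [BKK] for tropical natural numbers. Saturation gives it for the whole class of Theorem A.

**Proposition 6.** Let $L$ be computable, divisible and saturated. Given a weighted automaton over $L$ and $\theta\in L$, the set of words of weight at least $\theta$ is effectively regular. In particular, it is decidable whether all words have weight at least $\theta$.

*Proof.* For each initial, transition or output weight $a$, search for $k=k_a$ with $a^k\to\theta=a^{k+1}\to\theta$. We claim that for all $y,z$,
$$\theta\le a^{k+1}y\vee z\iff\theta\le a^{k+2}y\vee z.$$
The implication from right to left is clear. For the other, put $q=(a^{k+1}y\vee z)\to\theta$. Divisibility gives $\theta=a^{k+1}yq\vee zq$. The choice of $k$ then gives $a^kyq\le\theta$. Hence $\theta\le a\theta\vee z\le a^{k+2}y\vee z$.

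The weight of a word is a finite join of monomials in the automaton's weights, one for each run. By the claim, capping each exponent of $a$ at $k_a+1$ does not affect the comparison with $\theta$. The subset construction on pairs of a state and a capped exponent vector therefore gives a finite automaton for the set. ∎

## References

- **[AGG]** M. Akian, S. Gaubert, A. Guterman. Tropical polyhedra are equivalent to mean payoff games. *Int. J. Algebra Comput.* 22 (2012).
- **[AGK]** X. Allamigeon, S. Gaubert, R. D. Katz. Tropical polar cones, hypergraph transversals, and mean payoff games. arXiv:1004.2778.
- **[ANPSW]** M. Abo Khamis, H. Q. Ngo, R. Pichler, D. Suciu, Y. R. Wang. Convergence of Datalog over (pre-)semirings. arXiv:2105.14435.
- **[BF]** W. J. Blok, I. M. A. Ferreirim. On the structure of hoops. *Algebra Universalis* 43 (2000), 233–257.
- **[BKK]** F. Bonchi, B. König, S. Küpper. Up-to techniques for weighted systems. arXiv:1701.05001.
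- **[BNR]** M. Bezem, R. Nieuwenhuis, E. Rodríguez-Carbonell. The max-atom problem and its relevance. *LPAR* 2008.
- **[CDM]** R. Cignoli, I. D'Ottaviano, D. Mundici. *Algebraic Foundations of Many-Valued Reasoning.* Kluwer, 2000.
- **[GGS]** S. Ghilardi, M. J. Gouveia, L. Santocanale. Fixed-point elimination in the intuitionistic propositional calculus. arXiv:1803.01552.
- **[GJKO]** N. Galatos, P. Jipsen, T. Kowalski, H. Ono. *Residuated Lattices: An Algebraic Glimpse at Substructural Logics.* Elsevier, 2007.
- **[M]** S. I. Mardaev. Least fixed points in Grzegorczyk's logic and in the intuitionistic propositional logic. *Algebra and Logic* 32 (1993). Convergence of positive schemes in S4 and Int. *Ibid.* 33 (1994).
- **[O]** OpenAI. Deterministic quasipolynomial-time mean-payoff games. Preprint, September 2026.
- **[P]** Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645.
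- **[Ru]** W. Ruitenburg. On the period of sequences $(A^n(p))$ in intuitionistic propositional calculus. *J. Symbolic Logic* 49 (1984).
- **[SF]** Soleymani, Farina. A quasipolynomial algorithm for $\ell_\infty$ contractions. arXiv:2610.30122.
- **[V]** V. Vychodil. Rational fuzzy attribute logic. arXiv:1502.07326.
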